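\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\title{Convex Ordering of Exponential Sums\\and the Regular Simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
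\maketitle

\begin{abstract}
Let \(v_1,\ldots,v_n\) be unit vectors in \(\R^d\), where \(d\ge\max\{2,n-1\}\), let \(u_1,\ldots,u_n\) be unit vectors forming a centered regular simplex, and let \(Y\) be any rotation-invariant random vector. We prove
\[
 \E\,\psi\Bigl(\sum_ie^{\ip{v_i}{Y}}\Bigr)\ \ge\
 \E\,\psi\Bigl(\sum_ie^{\ip{u_i}{Y}}\Bigr)
 \qquad\text{for every convex }\psi,
\]
and we determine equality for strictly convex \(\psi\). Mulgund's stochastic domination of Gaussian maxima and the spherical cap inequality of Jin, Li, Tan, and Wang are limits of this inequality as \(Y\) is scaled to infinity. If the Gram matrix of the \(v_i\) has least eigenvalue \(\lambda>0\), we prove more: the \(u_i\) may be taken with mutual inner products \(-(1-\lambda)/(n-1)\). This sharpens both earlier inequalities and is best possible for each \(\lambda\). As an application, among \(n\) equally likely signals of equal energy in Gaussian noise, the regular simplex maximizes the R\'enyi information of every order, and it is the hardest to distinguish from pure noise at every false-alarm level.
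\end{abstract}

\smallskip
{\small\noindent\textbf{AI disclosure.} An AI system produced the arguments and the text of this paper. The proofs use no computation and have not been formalized.\par}

\section{Introduction}\label{sec:introduction}

In 1968 Farber conjectured that \(n\) equal caps on \(S^{n-2}\) cover the most area when they are centered at the vertices of a regular simplex \cite{Farber}. Averaging over the cap radius leads to the Gaussian version of the question, posed by Balitskiy, Karasev, and Tsigler \cite[Conjecture~3.3]{BKT}. Both were settled in 2026. After proving the Weak Simplex Conjecture \cite{MulgundA}, Mulgund showed that among centered Gaussian vectors with unit variances the regular simplex vector has the stochastically largest maximum \cite[Theorem~1.1]{MulgundB}. Jin, Li, Tan, and Wang then proved Farber's conjecture itself \cite[Theorem~1.1]{JLTW}, which extends Mulgund's comparison to every rotation-invariant law.

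These theorems concern the largest of the scores \(\ip{v_i}{Y}\). The largest score is the limit, as \(\beta\to\infty\), of \(\beta^{-1}\log\sum_ie^{\beta\ip{v_i}{Y}}\). For finite \(\beta\) the sum is of independent interest. On a sphere it is, up to a constant factor, the Gaussian-kernel potential of the points \(v_i\). For Gaussian \(Y\) it is proportional to the likelihood ratio of a random codeword against noise. Its mean does not depend on the \(v_i\). We show that for every \(\beta\) the regular simplex makes it least spread out, in the sense of the convex order.

\subsection{The main result}

Throughout, \(n\ge2\), \(0\le\lambda<1\), and \(d\ge\max\{2,n-1\}\), with \(d\ge n\) if \(\lambda>0\). Let \(\cV_\lambda\) be the compact set of \(n\times d\) matrices \(V\) whose rows \(v_1,\ldots,v_n\) are unit vectors and whose Gram matrix \(G=VV^\top=(g_{ij})\) satisfies \(G\succeq\lambda I\). Thus \(\cV_0\) contains all configurations. With \(J=\one\one^\top\) the all-ones matrix, put
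\[
 \Delta_n=\frac{nI-J}{n-1},\qquad
 \Delta_{n,\lambda}=\lambda I+(1-\lambda)\Delta_n .
\]
The matrix \(\Delta_{n,\lambda}\) has least eigenvalue \(\lambda\) and off-diagonal entries \(g_*=-(1-\lambda)/(n-1)\). Fix \(U\in\cV_\lambda\), with rows \(u_i\), whose Gram matrix is \(\Delta_{n,\lambda}\). For \(\lambda=0\) it is a centered regular simplex. Write
\[
 L_V(y)=\sum_{i=1}^ne^{\ip{v_i}{y}},
\]
and call a random vector \emph{rotation-invariant} if every orthogonal map preserves its law.

\begin{theorem}\label{thm:main}
Let \(Y\) be a rotation-invariant random vector in \(\R^d\), and let \(V\in\cV_\lambda\). For every convex \(\psi:(0,\infty)\to\R\) for which both expectations are finite,
\begin{equation}\label{eq:main}
 \E\,\psi(L_V(Y))\ \ge\ \E\,\psi(L_U(Y)).
\end{equation}
If \(\psi\) is strictly convex and \(\PP\{Y\ne0\}>0\), then equality holds if and only if \(G=\Delta_{n,\lambda}\).
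\end{theorem}

Scaling \(Y\) to infinity gives a comparison of maxima. For a correlation matrix \(G\), let \(F_G(t)=\PP\{\max_iX_i\le t\}\), where \(X\sim\mathcal N(0,G)\).

\begin{corollary}\label{cor:maxima}
For \(Y\) and \(V\) as in Theorem~\ref{thm:main} and every \(t\in\R\),
\begin{equation}\label{eq:maxima}
 \PP\Bigl\{\max_i\ip{v_i}{Y}\le t\Bigr\}\ \ge\
 \PP\Bigl\{\max_i\ip{u_i}{Y}\le t\Bigr\}.
\end{equation}
In particular, every \(n\times n\) correlation matrix \(G\succeq\lambda I\) satisfies
\begin{equation}\label{eq:gaussian}
 F_G(t)\ge F_{\Delta_{n,\lambda}}(t)\qquad(t\in\R),
\end{equation}
and equality at a single \(t>0\) forces \(G=\Delta_{n,\lambda}\).
\end{corollary}

\subsection{Relation to the comparisons of maxima}

At \(\lambda=0\), \eqref{eq:gaussian} with its equality case is \cite[Theorem~1.1]{MulgundB}, and \eqref{eq:maxima} for \(Y\) uniform on the sphere is the inequality in \cite[Theorem~1.1]{JLTW}. Our proof invokes neither result. The second paper also finds the exact range of radii for which the optimal caps are unique, which we do not reprove.

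Theorem~\ref{thm:main} goes beyond these inequalities in two ways. First, it holds at every scale of \(Y\) and for every convex \(\psi\). The comparison of maxima retains only the limit as \(\beta\to\infty\) of the case in which \(Y\) is replaced by \(\beta Y\) and \(\psi(x)=(1-e^{-\beta t}x)_+\).

Second, the bound for the maximum itself is improved whenever \(G\) is nonsingular. For \(\lambda>0\) we have \(F_{\Delta_{n,\lambda}}(t)>F_{\Delta_n}(t)\) at every real \(t\). For \(t>0\) this follows from the equality case above. For \(t\le0\) the earlier bound \(F_{\Delta_n}(t)\) is zero, while the new one is positive and attained. At \(t=0\), for instance, \eqref{eq:gaussian} identifies the least orthant probability compatible with a given least eigenvalue.

Theorem~\ref{thm:main} is related to Kahane's convexity inequality \cite{Kahane} as Mulgund's theorem is related to Slepian's inequality \cite{Slepian}. For Gaussian \(Y\), Kahane's inequality yields \eqref{eq:main} under the entrywise hypothesis \(g_{ij}\ge g_*\), which we do not assume. On the sphere, \eqref{eq:main} implies \(\min L_V\le\min L_U\). For \(n=d+1\) this is the Gaussian-kernel case of Borodachov's polarization theorem \cite{Borodachov}. His theorem covers many other kernels, but it compares only the minimum of the potential.

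\subsection{The difficulty and the idea}

When \(\psi(x)=x^k\) with \(k\) a positive integer, expanding the power shows that the left side of \eqref{eq:main} is convex in \(G\), so averaging \(G\) over permutations does not increase it. This is false for general \(\psi\). The vector \((Z_1,-Z_1,Z_2)\), with \(Z_1,Z_2\) independent standard Gaussians, has \(F_G(0)=0\). Its averaged covariance is nonsingular and therefore has positive orthant probability.

We study a minimizing configuration instead, and the outline of the argument comes from earlier work. Mulgund \cite[Section~4]{MulgundB} encoded minimality in a matrix \(S\) of pair weights with \(S\succeq0\) and \(SG=0\). Jin, Li, Tan, and Wang obtained such a matrix on the sphere and showed that its \(2\times2\) principal minors also satisfy the reverse inequality, whose equality case forces symmetry \cite[Proposition~2.2 and Lemma~3.1]{JLTW}. They reflect one facet of a polyhedron into the plane of another and apply the Borell--Brascamp--Lieb inequality in a projective chart, a construction they trace to an earlier preprint of Jin, Li, and Tan.

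The sublevel sets of \(L_V\) have no facets to reflect, and the new step is a \(2\times2\) inequality that needs none. Write two of the scores as \(m+s\) and \(m-s\). Their contribution to \(L_V\) is \(2e^{m+r}\), where
\[
 r=\log\cosh s .
\]
We treat \(r\) as an additional coordinate. The pair weights then become integrals over the boundary of the convex set \(\{r\ge\log\cosh s\}\). The radial density depends on \(s\) only through \(s^2\), and on this boundary \(s^2\) is a \emph{convex} increasing function of \(r\). Hence the density extends off the boundary to a log-concave function that does not depend on \(s\). After this replacement, the quadratic form of the \(2\times2\) block is the second derivative of a log-concave function of a translation parameter, plus a nonpositive term; see \eqref{eq:key}. For a suitable direction of translation the first derivative vanishes, and Pr\'ekopa's theorem determines the sign.

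\subsection{Consequences and applications}

The Weak Simplex Conjecture says that the regular simplex maximizes the R\'enyi information of order \(\infty\) of an equal-energy code. Corollary~\ref{cor:information} proves this at every finite order. Corollary~\ref{cor:detection} shows that the same code is the hardest to detect, and that its output has the largest R\'enyi entropy of every order. The proof also gives information on caps of different sizes: for arbitrary radii, some optimal arrangement is symmetric under all permutations of equal caps (Corollary~\ref{cor:unequal}).

\subsection{Organization}

Section~\ref{sec:reduction} derives Theorem~\ref{thm:main} and Corollary~\ref{cor:maxima} from a statement about minimizers of smooth functionals. Sections~\ref{sec:variation} and~\ref{sec:pair} prove that statement. The applications are in Section~\ref{sec:consequences}, and Section~\ref{sec:open} poses two questions.

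\section{Reduction to a symmetry statement at a minimizer}\label{sec:reduction}

We smooth both the test function and the law of \(Y\). We also allow weights, which are needed only for Corollary~\ref{cor:unequal}. Fix \(p_1,\ldots,p_n>0\), \(T>0\), an integer \(k\ge1\), and a function \(\Omega:\R\to\R\) of one of the two forms
\[
 \Omega(q)=\gamma q\qquad\text{or}\qquad\Omega(q)=e^{\gamma(q-\beta^2)}
 \qquad(\gamma,\beta>0).
\]
In both cases \(\Omega\) is convex and \(\Omega'>0\). Define
\[
 \psi_k(x)=\int_x^\infty e^{-(z/T)^k}\,dz,\qquad
 \Psi(x_1,\ldots,x_n)=\psi_k\Bigl(\sum_ip_ie^{x_i}\Bigr),
\]
and
\begin{equation}\label{eq:functional}
 W(y)=e^{-\Omega(|y|^2)},\qquad w(y)=2\Omega'(|y|^2)W(y),\qquad
 \cF(V)=\int_{\R^d}\Psi(Vy)\,w(y)\,dy .
\end{equation}
Then \(\psi_k''>0\) on \((0,\infty)\) and \(\nabla W=-yw\). Each derivative of \(\Psi\) grows at most exponentially, while \(W\) and \(w\) decay at least as fast as a Gaussian. So \(\cF\) is smooth and attains its minimum on \(\cV_\lambda\).

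\begin{proposition}\label{prop:interface}
Suppose \(V\) minimizes \(\cF\) on \(\cV_\lambda\). If \(p_i=p_j\), then \(g_{il}=g_{jl}\) for every \(l\notin\{i,j\}\). If all the weights are equal, then \(G=\Delta_{n,\lambda}\).
\end{proposition}

We prove this in Section~\ref{sec:interface-end}. The next lemma removes the smoothing.

\begin{lemma}\label{lem:approx}
Let \(\beta>0\), and let \(Y/\beta\) be standard Gaussian or uniform on \(S^{d-1}\). Then
\[
 V\longmapsto\E\Bigl(T-\sum_ip_ie^{\ip{v_i}{Y}}\Bigr)_+
\]
is a uniform limit on \(\cV_\lambda\) of positive multiples of functionals \eqref{eq:functional} with the same weights \(p_i\).
\end{lemma}

\begin{proof}
As \(k\to\infty\), the function \(e^{-(z/T)^k}\) tends to the indicator of \([0,T]\) in \(L^1(0,\infty)\). Hence \(\psi_k(x)\to(T-x)_+\) uniformly in \(x\ge0\). In the Gaussian case take \(\Omega(q)=q/(2\beta^2)\), for which \(w\) is proportional to the density of \(Y\).

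In the spherical case take \(\Omega(q)=e^{\gamma(q-\beta^2)}\). Let \(\phi(V,R)\) be the mean of \((T-\sum_ip_ie^{\ip{v_i}{y}})_+\) over \(|y|=R\); it is bounded and jointly continuous. Polar coordinates and the substitution \(\zeta=\Omega(R^2)\) give
\[
 \int\Bigl(T-\sum_ip_ie^{\ip{v_i}{y}}\Bigr)_+w(y)\,dy
 =|S^{d-1}|\int_{e^{-\gamma\beta^2}}^\infty\phi(V,R)\,R^{d-2}e^{-\zeta}\,d\zeta,
 \qquad R^2=\beta^2+\frac{\log\zeta}{\gamma}.
\]
For \(\gamma\ge1\) we have \(R^2\le\beta^2+\zeta\). By dominated convergence, the right side tends to \(|S^{d-1}|\beta^{d-2}\phi(V,\beta)\) as \(\gamma\to\infty\), uniformly in \(V\). Choose \(\gamma\) large, and then \(k\) large.
\end{proof}

Both equality cases use the following consequence of \(\one^\top G\one\ge\lambda n\):
\begin{equation}\label{eq:average}
 \frac1{n(n-1)}\sum_{i\ne j}g_{ij}\ \ge\ g_*\qquad(V\in\cV_\lambda).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:interface}]
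Configurations with the same Gram matrix differ by an orthogonal map. In particular, \(G=\Delta_{n,\lambda}\) gives equality. For the other assertions we condition on \(|Y|\). The event \(Y=0\) contributes equally to both sides, so we may assume that \(Y\) is uniform on a sphere of radius \(\beta>0\).

Take every \(p_i=1\). Since \(w\) is radial, Proposition~\ref{prop:interface} shows that \(U\) minimizes each functional \(\cF\). By Lemma~\ref{lem:approx},
\[
 D(T):=\E(T-L_V(Y))_+-\E(T-L_U(Y))_+\ge0\qquad(T>0).
\]
Choose \(0<x_0<x_1<\infty\) so that both sums take their values in \((x_0,x_1)\). On this interval \(\psi(x)\) differs by an affine function from \(\int_{(x_0,x_1)}(T-x)_+\,\psi''(dT)\), where \(\psi''\) is a nonnegative measure. Since \(\E L_V(Y)=\E L_U(Y)\),
\begin{equation}\label{eq:hinge}
 \E\psi(L_V(Y))-\E\psi(L_U(Y))=\int_{(x_0,x_1)}D(T)\,\psi''(dT)\ \ge\ 0 .
\end{equation}

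Suppose equality holds for a strictly convex \(\psi\). The measure \(\psi''\) charges every open interval and \(D\) is continuous, so \(D=0\) on \((x_0,x_1)\). Applying \eqref{eq:hinge} to \(x^2\) gives \(\E L_V(Y)^2=\E L_U(Y)^2\). By rotation invariance,
\[
 \E L_V(Y)^2=\sum_{i,j}\chi(g_{ij}),\qquad
 \chi(g)=\E e^{\sqrt{2+2g}\,Y_1}=\sum_{l\ge0}\frac{\E Y_1^{2l}}{(2l)!}\,(2+2g)^l .
\]
The function \(\chi\) is strictly increasing and strictly convex on \([-1,1]\). Jensen's inequality and \eqref{eq:average} now force \(g_{ij}=g_*\) for all \(i\ne j\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:maxima}]
Apply \eqref{eq:main} to \(\beta Y\) and \(\psi(x)=(1-e^{-\beta t}x)_+\). As \(\beta\to\infty\), the bounded function \((1-\sum_ie^{\beta(x_i-t)})_+\) converges pointwise to the indicator of \(\{\max_ix_i<t\}\). This compares the probabilities that the two maxima are less than \(t\), and limits from the right in \(t\) give \eqref{eq:maxima}. Taking \(d=n\) and \(Y\) standard Gaussian gives \eqref{eq:gaussian}.

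For equality we use a radius at which the regular caps are disjoint, as in \cite[Corollary~4.1]{JLTW}. Let \(\delta(c)\ge0\) be the difference of the two sides of \eqref{eq:maxima} at threshold \(c\) for the uniform law on \(S^{n-1}\). It is continuous in \(c\), and for standard Gaussian \(Y\),
\[
 F_G(t)-F_{\Delta_{n,\lambda}}(t)=\E\,\delta(t/|Y|).
\]
If \(G\ne\Delta_{n,\lambda}\), then \eqref{eq:average} gives \(i\ne j\) with \(g_{ij}>g_*\). Choose \(c>0\) with \(1+g_*<2c^2<1+g_{ij}\). The caps \(\{\theta:\ip{u_l}{\theta}>c\}\) are pairwise disjoint, whereas the corresponding caps about \(v_i\) and \(v_j\) share a nonempty open set. So \(\delta(c)>0\). For \(t>0\) the variable \(t/|Y|\) has a positive density on \((0,\infty)\), and the expectation is positive.
\end{proof}

\section{First-order conditions at a minimizing configuration}\label{sec:variation}

This section adapts \cite[Propositions~4.1 and~4.2]{MulgundB} and \cite[Proposition~2.2]{JLTW} to the functional \(\cF\) and the constraint \(G\succeq\lambda I\). Let \(Q=(q_{ij})\), where \(q_{ij}=\int\partial_{ij}\Psi(Vy)\,W(y)\,dy\). Its off-diagonal entries are the \emph{pair weights}
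\begin{equation}\label{eq:q}
 q_{ij}=\int\psi_k''\Bigl(\sum_lp_le^{\ip{v_l}{y}}\Bigr)\,
 p_ie^{\ip{v_i}{y}}\,p_je^{\ip{v_j}{y}}\,W(y)\,dy>0\qquad(i\ne j).
\end{equation}
Since \(yw=-\nabla W\), integration by parts gives
\begin{equation}\label{eq:gradient}
 \nabla_{v_i}\cF(V)=\int\partial_i\Psi(Vy)\,y\,w(y)\,dy=\sum_jq_{ij}v_j .
\end{equation}
Along a differentiable path \(V_h\) with Gram matrices \(G_h\), we therefore have
\begin{equation}\label{eq:path}
 \frac d{dh}\cF(V_h)=\frac12\tr\Bigl(Q(V_h)\,\frac{dG_h}{dh}\Bigr).
\end{equation}
For \(V\in\cV_\lambda\), let \(\Gamma=(G-\lambda I)/(1-\lambda)\), which is a correlation matrix, and set
\begin{equation}\label{eq:S}
 S_{ij}=q_{ij}\quad(i\ne j),\qquad S_{ii}=-\sum_{j\ne i}\Gamma_{ij}q_{ij}.
\end{equation}

\begin{proposition}\label{prop:minimizer}
If \(V\) minimizes \(\cF\) on \(\cV_\lambda\), then \(S\succeq0\) and \(S\Gamma=0\).
\end{proposition}

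\begin{proof}
Suppose first that \(\lambda>0\) or \(\rank V<d\). For \(z\in\R^n\) and \(h\ge0\), put
\[
 R_h=\diag\bigl((1+hz_i^2)^{-1/2}\bigr),\qquad
 G_h=\lambda I+(1-\lambda)R_h(\Gamma+hzz^\top)R_h .
\]
If \(\lambda>0\), let \(V_h=G_h^{1/2}G^{-1/2}V\). If \(\lambda=0\), choose a unit vector \(e\) with \(Ve=0\) and let \(V_h=R_h(V+\sqrt h\,ze^\top)\). In either case \(V_h\in\cV_\lambda\) has Gram matrix \(G_h\). The path is smooth for \(h>0\) and continuous at \(h=0\), where it equals \(V\). By \eqref{eq:path} and minimality,
\[
 0\le\lim_{h\downarrow0}\frac d{dh}\cF(V_h)
 =\frac{1-\lambda}2\sum_{i\ne j}q_{ij}\Bigl(z_iz_j-\Gamma_{ij}\frac{z_i^2+z_j^2}2\Bigr)
 =\frac{1-\lambda}2\,z^\top Sz .
\]
Thus \(S\succeq0\). The definition \eqref{eq:S} gives \(\tr(S\Gamma)=0\), and for two positive semidefinite matrices this implies \(S\Gamma=0\).

It remains to treat \(\lambda=0\) and \(\rank V=d\). Each \(v_i\) can move freely on the unit sphere, so the gradient \eqref{eq:gradient} is a multiple of \(v_i\). Hence so is \(\sum_jS_{ij}v_j\). By \eqref{eq:S} this last vector is also orthogonal to \(v_i\). Thus \(SV=0\), so \(S\Gamma=0\) and \(\rank S\le n-d\le1\). Since \(S\ne0\), we get \(n=d+1\ge3\) and \(S=\pm bb^\top\) for some \(b\in\R^n\). The sign is positive because \(S_{12}S_{13}S_{23}>0\).
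\end{proof}

\section{The pair inequality and the symmetry of minimizers}\label{sec:pair}

The following inequality holds at every configuration of unit vectors, whether or not it is a minimizer.

\begin{proposition}\label{prop:pair}
Suppose \(p_1=p_2\) and \(g_{1l}\ne g_{2l}\) for some \(l\ge3\), so that \(g_{12}<1\). Put \(c_l=(g_{1l}-g_{2l})/(1-g_{12})\) for \(l\ge3\). Then the matrix
\begin{equation}\label{eq:M}
 M=\begin{pmatrix}
 q_{12}-\sum_{l\ge3}c_lq_{1l}&q_{12}\\[2pt]
 q_{12}&q_{12}+\sum_{l\ge3}c_lq_{2l}
 \end{pmatrix}
\end{equation}
is not positive semidefinite.
\end{proposition}

The proof occupies Sections~\ref{sec:lift}--\ref{sec:prekopa}, where these hypotheses are in force.

\subsection{An additional coordinate}\label{sec:lift}

Write \(y=x+s(v_1-v_2)/(1-g_{12})\), with \(x\in E=(v_1-v_2)^\perp\) and \(s\in\R\). Put \(m(x)=\ip{v_1}{x}=\ip{v_2}{x}\) and \(\kappa=2/(1-g_{12})\). Then
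\begin{gather*}
 \ip{v_1}{y}=m(x)+s,\qquad \ip{v_2}{y}=m(x)-s,\qquad
 \ip{v_l}{y}=\ip{v_l}{x}+c_ls\quad(l\ge3),\\
 |y|^2=|x|^2+\kappa s^2,\qquad dy=\sqrt\kappa\,dx\,ds .
\end{gather*}
Let \(\rho(s)=\log\cosh s\), so that \(\rho'=\tanh\) and \(\rho''=1-\rho'^2>0\).

\begin{lemma}\label{lem:theta}
There are \(r_0>0\) and a smooth, increasing, convex function \(\Theta\) on \((-r_0,\infty)\) such that \(\Theta(\rho(s))=s^2\) for every \(s\in\R\).
\end{lemma}

\begin{proof}
The function \(q\mapsto\log\cosh\sqrt q=q/2-q^2/12+\cdots\) is analytic on a neighborhood of \([0,\infty)\). For \(q>0\) its derivative \(\tanh(\sqrt q)/(2\sqrt q)\) is positive and decreasing, because \(\tanh\) is concave on \([0,\infty)\). The series shows that the derivative is also positive and decreasing near \(q=0\). Let \(\Theta\) be the inverse function.
\end{proof}

On \(E\times\R\times(-r_0,\infty)\), with coordinates \((x,s,r)\), define
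\begin{gather*}
 a=2p_1e^{m(x)+r},\qquad N=\sum_{l\ge3}p_le^{\ip{v_l}{x}+c_ls},\\
 A=-a\,\psi_k'(a+N),\qquad B=e^{-\Omega(|x|^2+\kappa\Theta(r))},\qquad H=AB .
\end{gather*}
Subscripts \(s\) and \(r\) denote partial derivatives. We have \(A,B>0\) and
\begin{equation}\label{eq:partials}
 A_s=-a\,\psi_k''(a+N)\,N_s,\qquad A-A_r=a^2\psi_k''(a+N),\qquad B_s=0,\qquad B_r\le0 .
\end{equation}
Let \(C\) be the convex set \(\{(x,s,r):r\ge\rho(s)\}\). We abbreviate integrals over its boundary by
\[
 [f]=\sqrt\kappa\int_E\int_\R f(x,s,\rho(s))\,ds\,dx .
\]

On \(C\) we have \(|s|\le r+\log2\). Moreover \(\Theta(r)\ge r^2\) for \(r\ge0\), and the formula \(\Theta'(\rho(s))=2s\coth s\) shows that \(\Theta'\) and \(\Theta''\) grow at most linearly. Hence, uniformly on small translates of \(C\), the derivatives of \(B\) of order at most two decay like a Gaussian in \((x,s,r)\), and those of \(A\) grow at most exponentially. This justifies every differentiation under the integral and every integration by parts below.

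\subsection{The quadratic form as a boundary integral}

On \(\partial C\) we have \(B=W(y)\), \(a+N=\sum_ip_ie^{\ip{v_i}{y}}\), and
\[
 p_1e^{\ip{v_1}{y}}=\frac{1+\rho'}2\,a,\qquad
 p_2e^{\ip{v_2}{y}}=\frac{1-\rho'}2\,a,\qquad
 \sum_{l\ge3}c_lp_le^{\ip{v_l}{y}}=N_s .
\]
Substituting in \eqref{eq:q} and using \eqref{eq:partials}, we obtain
\begin{gather}
 \sum_{l\ge3}c_lq_{1l}=-\frac12[(1+\rho')H_s],\qquad
 \sum_{l\ge3}c_lq_{2l}=-\frac12[(1-\rho')H_s],\label{eq:rows}\\
 4q_{12}=[\rho''(A-A_r)B]=[\rho''(H-H_r)]+[\rho''AB_r].\label{eq:q12}
\end{gather}
The derivatives in \(s\) of \(H(x,s,\rho(s))\) and of \(\rho'(s)H(x,s,\rho(s))\) integrate to zero. That is,
\begin{equation}\label{eq:parts}
 [H_s+\rho'H_r]=0,\qquad[\rho''H+\rho'H_s+\rho'^2H_r]=0 .
\end{equation}
Since \(\rho''+\rho'^2=1\), the second identity turns \eqref{eq:q12} into
\begin{equation}\label{eq:q12b}
 4q_{12}=-[\rho'H_s+H_r]+[\rho''AB_r].
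\end{equation}
For \(\varepsilon\in\R\), let \(z=(1-\varepsilon,-1-\varepsilon)^\top\). By \eqref{eq:rows} and then \eqref{eq:q12b},
\begin{align*}
 z^\top Mz&=4\varepsilon^2q_{12}+\bigl[\bigl((1+\varepsilon^2)\rho'-2\varepsilon\bigr)H_s\bigr]\\
 &=\bigl[(\rho'-2\varepsilon)H_s-\varepsilon^2H_r\bigr]+\varepsilon^2[\rho''AB_r].
\end{align*}
Adding \(\varepsilon\) times the first identity in \eqref{eq:parts} gives
\begin{equation}\label{eq:key}
 z^\top Mz=\bigl[(\rho'-\varepsilon)(H_s+\varepsilon H_r)\bigr]+\varepsilon^2[\rho''AB_r].
\end{equation}
The last term is nonpositive by \eqref{eq:partials}. So Proposition~\ref{prop:pair} follows from Lemma~\ref{lem:second} below.

\subsection{A second variation under translation}\label{sec:prekopa}

We use Pr\'ekopa's theorem \cite[Theorem~6]{Prekopa}: integrating a log-concave function over some of its variables gives a log-concave function of the others. Differentiating an inequality of this kind twice to obtain an inequality on the boundary of a convex set is a known device; see Colesanti \cite{Colesanti}.

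\begin{lemma}\label{lem:second}
If \(\varepsilon=[\rho'H]/[H]\), then \(\bigl[(\rho'-\varepsilon)(H_s+\varepsilon H_r)\bigr]<0\).
\end{lemma}

\begin{proof}
We first check that
\[
 -\log H=-\log a+\Bigl(\frac{a+N}T\Bigr)^k+\Omega\bigl(|x|^2+\kappa\Theta(r)\bigr)
\]
has a positive definite Hessian everywhere. The first term is affine. The other two are increasing convex functions of convex functions, by Lemma~\ref{lem:theta}. So the second derivative in a direction \((\dot x,\dot s,\dot r)\) is at least
\[
 \frac{k(a+N)^{k-1}}{T^k}\Bigl(a\,\bigl(m(\dot x)+\dot r\bigr)^2
 +\sum_{l\ge3}p_le^{\ip{v_l}{x}+c_ls}\bigl(\ip{v_l}{\dot x}+c_l\dot s\bigr)^2\Bigr)
 +2\Omega'\,|\dot x|^2 .
\]
If this vanishes, then \(\dot x=0\) and \(\dot r=0\). Then also \(\dot s=0\), because some \(c_l\ne0\).

Choose a smooth function \(b\ge0\), compactly supported in the domain of \(H\) and positive at some point of \(\partial C\). Since the Hessian is uniformly positive definite on the support of \(b\), the function
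\[
 \widetilde H=H\exp\bigl(\eta\,(\rho(s)-r)\,b\bigr)
\]
is log-concave for some \(\eta>0\). Write \(\partial=\partial_s+\varepsilon\partial_r\). On the boundary of \(C\),
\begin{equation}\label{eq:perturbed}
 \widetilde H=H,\qquad \partial\widetilde H=\partial H+\eta(\rho'-\varepsilon)bH .
\end{equation}
By Pr\'ekopa's theorem, the positive function
\[
 \Lambda(h)=\sqrt\kappa\int_C\widetilde H(x,s+h,r+\varepsilon h)\,dx\,ds\,dr
\]
is log-concave near \(h=0\). The divergence theorem gives \(\sqrt\kappa\int_C\partial f=[(\rho'-\varepsilon)f]\) for \(f=\widetilde H\) and for \(f=\partial\widetilde H\). By \eqref{eq:perturbed} and the choice of \(\varepsilon\), we have \(\Lambda'(0)=[(\rho'-\varepsilon)H]=0\). Log-concavity therefore yields
\[
 0\ge\Lambda''(0)=[(\rho'-\varepsilon)\,\partial H]+\eta\,[(\rho'-\varepsilon)^2bH].
\]
The last term is positive, since \(\rho'(s)=\varepsilon\) for at most one \(s\).
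\end{proof}

\subsection{Proof of the symmetry statement}\label{sec:interface-end}

\begin{proof}[Proof of Proposition~\ref{prop:interface}]
Suppose, after relabeling, that \(p_1=p_2\) and \(g_{1l}\ne g_{2l}\) for some \(l\ge3\). Put
\[
 \theta=\frac{1-\lambda-g_{12}}{1-g_{12}} .
\]
Testing \(G\succeq\lambda I\) on \((1,-1,0,\ldots,0)^\top\) gives \(1-g_{12}\ge\lambda\), so \(0\le\theta\le1\). The difference of the first two columns of \(G-\lambda I\) is \((1-g_{12})(\theta,-\theta,c_3,\ldots,c_n)^\top\). By Proposition~\ref{prop:minimizer} this vector lies in the kernel of \(S\). The first two rows of \(S\) then give
\[
 -\sum_{l\ge3}c_lq_{1l}=\theta(S_{11}-q_{12}),\qquad
 \sum_{l\ge3}c_lq_{2l}=\theta(S_{22}-q_{12}).
\]
Consequently the matrix \eqref{eq:M} satisfies
\[
 M=\theta\begin{pmatrix}S_{11}&S_{12}\\S_{12}&S_{22}\end{pmatrix}
 +(1-\theta)\,q_{12}\begin{pmatrix}1&1\\1&1\end{pmatrix}\succeq0,
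\]
contrary to Proposition~\ref{prop:pair}. This proves the first assertion.

If all the weights are equal, it follows that the off-diagonal entries of \(\Gamma\) have a common value \(g\). Since \(S\succeq0\) and \(S_{12}>0\), we have \(S_{11}>0\), so \(g<0\) by \eqref{eq:S}. Since \(S\Gamma=0\) and \(S\ne0\), the matrix \(\Gamma\) is singular. Its eigenvalues are \(1-g>0\) and \(1+(n-1)g\). Hence \(g=-1/(n-1)\), that is, \(G=\Delta_{n,\lambda}\).
\end{proof}

Theorem~\ref{thm:main} and Corollary~\ref{cor:maxima} are now proved.

\section{Consequences}\label{sec:consequences}

In this section \(\lambda=0\), so \(U\) is a centered regular simplex. For the first two applications, one of the signals \(\beta v_1,\ldots,\beta v_n\), with \(\beta>0\), is chosen uniformly and observed in standard Gaussian noise \(Z\) with density \(\varphi_d\). The observation has density
\begin{equation}\label{eq:output}
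 f_V(y)=\frac1n\sum_i\varphi_d(y-\beta v_i)=\varphi_d(y)\,\ell_V(y),\qquad
 \ell_V(y)=\frac{e^{-\beta^2/2}}n\,L_V(\beta y).
\end{equation}

\subsection{Information of every order}

For \(\alpha>0\), \(\alpha\ne1\), the R\'enyi information between signal and observation, in the sense of Sibson \cite{Sibson}, is
\[
 I_\alpha(V)=\frac\alpha{\alpha-1}\log\int
 \Bigl(\frac1n\sum_i\varphi_d(y-\beta v_i)^\alpha\Bigr)^{1/\alpha}dy .
\]
Let \(I_1(V)\) be the Shannon mutual information. For \(\varrho>0\), the quantity \(\varrho I_{1/(1+\varrho)}(V)\) is Gallager's error-exponent function \(E_0(\varrho)\) at the uniform input.

\begin{corollary}\label{cor:information}
For every \(\alpha\in(0,\infty)\), we have \(I_\alpha(V)\le I_\alpha(U)\), with equality if and only if \(G=\Delta_n\).
\end{corollary}

\begin{proof}
The integral above equals \(e^{-\beta^2/2}n^{-1/\alpha}\,\E L_V(\alpha\beta Z)^{1/\alpha}\). Apply Theorem~\ref{thm:main} with \(\psi(x)=x^{1/\alpha}\) if \(\alpha<1\), and with \(\psi(x)=-x^{1/\alpha}\) if \(\alpha>1\). For \(\alpha=1\), use \(I_1(V)=\beta^2/2-\E\,\ell_V(Z)\log\ell_V(Z)\) and the strict convexity of \(x\log x\).
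\end{proof}

As \(\alpha\to\infty\), \(I_\alpha\) tends to \(\log(nP_{\mathrm c})\), where \(P_{\mathrm c}\) is the probability of correct maximum-likelihood decoding. This limit of the inequality is the Weak Simplex Conjecture \cite{MulgundA}. Some isolated orders do not need Theorem~\ref{thm:main}. The orders \(1/2,1/3,\ldots\), which include the classical case of the cutoff rate, follow by expanding an integer power. Order \(1\) follows from the concavity and monotonicity of mutual information in the Gram matrix \cite{RPD}.

\subsection{Detection and output entropy}

For \(0<\epsilon\le1\), let \(\pi_V(\epsilon)\) be the largest power of a test of \(\varphi_d\) against \(f_V\) with false-alarm probability at most \(\epsilon\). Such a test only decides whether a signal is present. When the signal must also be identified, the simplex gives the largest success probability \cite[Theorem~6.2]{MulgundB}. For detection alone it gives the smallest.

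\begin{corollary}\label{cor:detection}
For every \(\epsilon\in(0,1]\), we have \(\pi_V(\epsilon)\ge\pi_U(\epsilon)\). Moreover,
\begin{equation}\label{eq:majorization}
 \int\phi(f_V(y))\,dy\ \ge\ \int\phi(f_U(y))\,dy
\end{equation}
for every convex \(\phi\) for which both integrals converge absolutely. In particular, \(f_U\) has the largest R\'enyi entropy of every order in \((0,\infty)\).
\end{corollary}

\begin{proof}
A test \(0\le\tau\le1\) satisfies \(\ell_V\tau\le c\tau+(\ell_V-c)_+\) for every \(c\ge0\). Equality holds for the Neyman--Pearson test of size \(\epsilon\) when \(c\) is its threshold. Hence
\[
 \pi_V(\epsilon)=\min_{c\ge0}\bigl\{c\epsilon+\E(\ell_V(Z)-c)_+\bigr\},
\]
and Theorem~\ref{thm:main} compares the right sides for each \(c\).

By \eqref{eq:output}, on each centered sphere \(f_V(y)\) equals \(L_V(\beta y)\) times a constant that does not depend on \(V\). Apply Theorem~\ref{thm:main} on each sphere and integrate over the radius to get \eqref{eq:majorization}. For the entropies take \(\phi(x)=x^\alpha/(\alpha-1)\) or \(\phi(x)=x\log x\).
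\end{proof}

\subsection{Unequal thresholds}

For the uniform law on the sphere, the next statement concerns the largest area that can be covered by \(n\) caps of arbitrary prescribed radii.

\begin{corollary}\label{cor:unequal}
Let \(Y\) be standard Gaussian in \(\R^d\) or uniform on \(S^{d-1}\), and let \(t_1,\ldots,t_n\in\R\). The function
\[
 P(V)=\PP\{\ip{v_i}{Y}\le t_i\text{ for every }i\}
\]
attains its minimum over \(\cV_0\) at a configuration whose Gram matrix is invariant under every permutation that fixes \((t_1,\ldots,t_n)\).
\end{corollary}

\begin{proof}
For \(\beta>0\), a pointwise comparison gives
\[
 0\le P(V)-\E\Bigl(1-\sum_ie^{-\beta t_i}e^{\ip{v_i}{\beta Y}}\Bigr)_+
 \le\sum_i\E e^{-\beta|Y_1-t_i|}.
\]
The right side does not depend on \(V\), and it tends to zero as \(\beta\to\infty\) because \(Y_1\) has no atoms. By Lemma~\ref{lem:approx}, \(P\) is a uniform limit of positive multiples of functionals \(\cF\) in which \(p_i=p_j\) whenever \(t_i=t_j\). By Proposition~\ref{prop:interface}, the Gram matrix of a minimizer of such a functional is invariant under each transposition \((i\,j)\) with \(t_i=t_j\). Any limit point of these minimizers has the same invariance and minimizes \(P\).
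\end{proof}

Thus, if the thresholds take \(\nu\) distinct values, the optimization involves at most \(\nu(\nu+1)/2\) parameters, however large \(n\) is.

\section{Open problems}\label{sec:open}

Two extensions of Theorem~\ref{thm:main} lie beyond our argument. In both, \(X\) is a centered Gaussian vector with unit variances and \(\xi\sim\mathcal N(0,\Delta_n)\).

Proposition~\ref{prop:pair} needs \(p_1=p_2\), so that the surface \(r=\rho(s)\) and the radial density have the same plane of symmetry. A positive answer to the first question would extend Corollary~\ref{cor:detection} to arbitrary priors.

\begin{problem}
Is \(\E\psi(\sum_ip_ie^{\beta X_i})\ge\E\psi(\frac1n\sum_ie^{\beta\xi_i})\) for every probability vector \(p\), every \(\beta>0\), and every convex \(\psi\)?
\end{problem}

The second question asks for a functional form of \eqref{eq:gaussian}.

\begin{problem}
Is \(\E\prod_i\phi(X_i)\ge\E\prod_i\phi(\xi_i)\) for every nonincreasing log-concave function \(\phi:\R\to[0,\infty)\)?
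\end{problem}

Indicators of half-lines give Mulgund's theorem. Theorem~\ref{thm:main} adds the case \(\phi(x)=\exp(-ce^{\beta x})\), with \(c,\beta>0\). Applying \eqref{eq:gaussian} to \((G+\sigma^2I)/(1+\sigma^2)\) adds the case \(\phi(x)=\Phi((t-x)/\sigma)\), where \(\sigma>0\) and \(\Phi\) is the standard normal distribution function.

\end{document}
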